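\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title[The maximal ideal of operators on $(\oplus \ell^\infty(n))_{\ell^1}$]
{The maximal ideal of operators on $(\oplus \ell^\infty(n))_{\ell^1}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Leung's description of the unique
maximal ideal of $L(E)$, where $E = (\oplus \ell^\infty(n))_{\ell^1}$.
It consists of a finite dimensional maximization, an average over subsets
and a gliding hump. It also determines the optimal constant in the
factorization of the identity through an operator outside the ideal.
\end{abstract}

\maketitle

Sums of finite dimensional spaces are a natural testing ground for the study of
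ideals of operators. The closed ideals of $L(X)$ were classified for
$X=(\oplus\ell^2(n))_{c_0}$ in \cite{LLR} and for its dual in \cite{LSZ}.
Laustsen, Odell, Schlumprecht and Zs\'ak \cite{LOSZ} found the unique maximal
ideal for $X=(\oplus\ell^1(n))_{c_0}$, and Leung \cite{Le} did so for the dual
space $E=(\oplus\ell^\infty(n))_{\ell^1}$. Kania and Laustsen \cite{KL} later
treated $(\oplus\ell^\infty(n))_{\ell^p}$, $1<p<\infty$, by means of
ultraproducts. Leung's proof has two substantial parts. One is the dichotomy
\cite[Theorem 2.1]{LOSZ} for operators into $L^1$, which rests on a
disjointification argument, Rosenthal's lemma, James's blocking argument and
Dor's complementation theorem. The other is a compactness and diagonalization
argument that disposes of the off-diagonal entries of an operator on $E$.

This note proves Leung's theorem without invoking either part. We use only the
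Hahn--Banach theorem and, to see that the ideal is proper, the fact that $\ell^1$
has cotype $2$. The main point is Lemma \ref{lem:max}. As in \cite{LOSZ}, we
look for an approximate lattice bound of the form $|f_1|\vee\dots\vee|f_N|$.
Here it is chosen by maximizing its norm minus $N\ep$, so that the same choice
also supplies $N$ disjoint vectors with large images. We then use Johnson and
Schechtman's averaging proof of the finite form of Rosenthal's lemma \cite{R},
as presented in \cite[Section 2]{LOSZ}. One extra term in the average replaces
the diagonalization in \cite{Le}. What remains is a standard gliding hump;
compare \cite{LLR, KL}.

Scalars may be real or complex, operators are bounded and linear, and ideals are
two-sided. Throughout, $E=(\oplus\ell^\infty(n))_{\ell^1}$. Let
$J_n:\ell^\infty(n)\to E$ be the inclusion of the $n$th summand, and let
$P_r\in L(E)$ be the projection onto the first $r$ summands, with $P_0=0$.
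Because $E$ is an $\ell^1$-sum,
\begin{equation}\label{eq:col}
\|W\|=\sup_n\|WJ_n\|,\qquad W\in L(E).
\end{equation}
Following \cite{Le}, we write $T\in\G^i_{\ell^1}(E)$ if $T\in L(E)$ and, for some
isomorphic embedding $\theta:E\to\ell^\infty$, the operator $\theta T$ is a norm
limit of operators $BA$ with $A\in L(E,\ell^1)$ and $B\in L(\ell^1,\ell^\infty)$.
For $T\in L(E)$, let $\rho(T)$ be the infimum of all $\ep>0$ for which there is
$A\in L(E,\ell^1)$ with
\begin{equation}\label{eq:dom}
\|Tx\|\le\ep\|x\|+\|Ax\|,\qquad x\in E.
\end{equation}
Quantities of this kind appear in \cite{T}. The first assertion below is a case
of the Jarchow--Pe{\l}czy\'nski description of closed injective hulls
\cite[20.7.3]{J}; we include the proof.

\begin{lem}\label{lem:ideal}
$\G^i_{\ell^1}(E)=\{T\in L(E):\rho(T)=0\}$. This set is a closed ideal of $L(E)$,
and it is proper because $\rho(1_E)=1$.
\end{lem}

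\begin{proof}
If $\theta$ is bounded below by $c>0$ and $\|\theta T-BA\|\le c\ep$, then
\eqref{eq:dom} holds with $c^{-1}\|B\|A$ in place of $A$. So $\rho$ vanishes on
$\G^i_{\ell^1}(E)$. For the converse, fix an isometric embedding $\theta$ of the
separable space $E$ into $\ell^\infty$. If \eqref{eq:dom} holds, then
$(\ep x,Ax)\mapsto\theta Tx$ is a contraction from a subspace of
$E\oplus_1\ell^1$ into $\ell^\infty$. By the Hahn--Banach theorem, applied in each
coordinate, it extends to a contraction $(y,z)\mapsto Vy+Bz$ on
$E\oplus_1\ell^1$. Then $\|\theta T-BA\|=\|\ep V\|\le\ep$. Thus $\rho(T)=0$
implies $T\in\G^i_{\ell^1}(E)$.

Since $\ell^1\oplus_1\ell^1$ is isometric to $\ell^1$, $\rho$ is a seminorm.
Directly from the definition,
\begin{equation}\label{eq:ideal}
\rho(T)\le\|T\|\quad\text{and}\quad\rho(RTS)\le\|R\|\,\rho(T)\,\|S\|,
\qquad R,S,T\in L(E).
\end{equation}
Hence the kernel of $\rho$ is a closed ideal. If $\rho(1_E)<1$, then some
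$A\in L(E,\ell^1)$ is bounded below by a constant $c>0$. Let $(e_i)_{i=1}^n$ be
the unit vector basis of $\ell^\infty(n)$. The cotype $2$ inequality in $\ell^1$
gives, with an absolute constant $C$,
\[
c\sqrt n\le\Bigl(\sum_{i=1}^n\|AJ_ne_i\|^2\Bigr)^{1/2}
\le C\max_{\pm}\Bigl\|\sum_{i=1}^n\pm AJ_ne_i\Bigr\|\le C\|A\|,
\]
which is false for large $n$.
\end{proof}

In the next lemma, products, moduli and maxima of vectors are taken
coordinatewise, and $\langle f,x\rangle=\sum_t f(t)x(t)$.

\begin{lem}\label{lem:max}
Let $U:\ell^\infty(n)\to E$ be an operator and let $\ep>0$. There are an integer
$N\ge0$, disjointly supported vectors $x_1,\dots,x_N$ in the unit ball of
$\ell^\infty(n)$ with $\|Ux_i\|\ge\ep$ for all $i$, and a vector $g\in\ell^1(n)$
with $\|g\|_1\le N\|U\|$, such that
\[
\|Ux\|\le\ep\|x\|_\infty+\|gx\|_1,\qquad x\in\ell^\infty(n).
\]
\end{lem}

\begin{proof}
Let $K$ be the set of $f\in\ell^1(n)$ such that $|\langle f,x\rangle|\le\|Ux\|$
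for all $x$. It is compact, its elements have norm at most $\|U\|$, and
$\|Ux\|=\max_{f\in K}|\langle f,x\rangle|$ by the Hahn--Banach theorem.
Choose $N\ge0$ and $f_1,\dots,f_N\in K$ so as to maximize
\[
\bigl\|\,|f_1|\vee\dots\vee|f_N|\,\bigr\|_1-N\ep,
\]
where the empty family has value $0$. The first term never exceeds $n\|U\|$, so
only finitely many $N$ need be considered, and the maximum is attained. Put
$g=|f_1|\vee\dots\vee|f_N|$, with $g=0$ if $N=0$. Then $\|g\|_1\le N\|U\|$.

By maximality, adjoining any $f\in K$ to the family raises $\|g\|_1$ by at most
$\ep$. In other words, $h=(|f|\vee g)-g$ satisfies $\|h\|_1\le\ep$. As
$|f|\le h+g$, we get $|\langle f,x\rangle|\le\ep\|x\|_\infty+\|gx\|_1$.
Taking the maximum over $f\in K$ gives the estimate for $\|Ux\|$.

If $N\ge1$, split $\{1,\dots,n\}$ into disjoint sets $D_1,\dots,D_N$ with
$g=|f_i|$ on $D_i$. By maximality, deleting $f_i$ from the family lowers
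$\|g\|_1$ by at least $\ep$. This deletion leaves $g$ unchanged outside $D_i$,
so $\sum_{t\in D_i}|f_i(t)|\ge\ep$. Let $x_i$ vanish outside $D_i$ and satisfy
$|x_i|=1$ and $f_ix_i=|f_i|$ on $D_i$. Then
$\|Ux_i\|\ge\langle f_i,x_i\rangle\ge\ep$.
\end{proof}

\begin{prop}\label{prop:local}
Let $T\in L(E)$ and $0<\ep<\rho(T)$. For all integers $k\ge1$, $r\ge0$ and every
$\delta>0$, there are operators $S:\ell^\infty(k)\to E$ and
$R:E\to\ell^\infty(k)$ such that
\[
\|S\|\le1,\quad\|R\|\le1/\ep,\quad
\|RTS-1_{\ell^\infty(k)}\|\le\delta,\quad\|P_rTS\|\le\delta.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:max} to each $TJ_n$, obtaining $N_n$ and $g_n$. If $(N_n)$
were bounded, then $A(u_n)=(g_nu_n)$ would define an operator from $E$ into
$(\oplus\ell^1(n))_{\ell^1}=\ell^1$ with
\[
\|Tu\|\le\sum_n\|TJ_nu_n\|\le\ep\|u\|+\|Au\|,\qquad u=(u_n)\in E,
\]
contrary to $\ep<\rho(T)$. So, writing $d$ for the rank of $P_r$, we can fix $n$
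such that $N=N_n$ satisfies $N>k$ and $(k^2/\ep+kd)\|T\|/N\le\delta$.

Regard the corresponding vectors $x_1,\dots,x_N$ as elements of $E$. They are
disjointly supported and lie in the unit ball of a single summand, so
$\|\sum_ja_jx_j\|\le\max_j|a_j|$ for all scalars $a_j$. Consequently
\begin{equation}\label{eq:weak}
\sum_{j=1}^N|\psi(Tx_j)|\le\|\psi\|\,\|T\|,\qquad\psi\in E'.
\end{equation}
Since $\|Tx_i\|\ge\ep$, there are $\phi_i\in E'$ with $\phi_i(Tx_i)=1$ and
$\|\phi_i\|\le1/\ep$. Summing \eqref{eq:weak} over the $\phi_i$, and then over the
$d$ coordinate functionals of the first $r$ summands, we obtain
\[
\sum_{i\ne j}|\phi_i(Tx_j)|\le\frac{N\|T\|}{\ep}
\quad\text{and}\quad\sum_j\|P_rTx_j\|\le d\|T\|.
\]
A uniformly random $k$-element subset $\sigma$ of $\{1,\dots,N\}$ contains a
given point with probability $k/N$, and two given distinct points with
probability at most $(k/N)^2$. Hence, for some $\sigma$,
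\[
\sum_{\substack{i,j\in\sigma\\ i\ne j}}|\phi_i(Tx_j)|
+\sum_{j\in\sigma}\|P_rTx_j\|
\le\frac{k^2}{N^2}\cdot\frac{N\|T\|}{\ep}+\frac kN\cdot d\|T\|\le\delta.
\]
Relabel so that $\sigma=\{1,\dots,k\}$, and set $Sa=\sum_{j=1}^ka_jx_j$ and
$Ry=(\phi_i(y))_{i=1}^k$. Then $\|S\|\le1$ and $\|R\|\le1/\ep$. The matrix
$(\phi_i(Tx_j))$ of $RTS$ has ones on the diagonal, so the first sum above bounds
$\|RTS-1_{\ell^\infty(k)}\|$. The second sum bounds $\|P_rTS\|$.
\end{proof}

Leung's theorem follows by placing these factorizations side by side.

\begin{thm}[Leung \cite{Le}]\label{thm:main}
For every $T\in L(E)\setminus\G^i_{\ell^1}(E)$, the identity $1_E$ factors
through $T$. Hence $L(E)$ has exactly one maximal ideal, namely
$\G^i_{\ell^1}(E)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ideal}, we may fix $0<\ep<\rho(T)$. Take $\delta>0$ with
$\eta=\delta(1+4/\ep)<1$, and put $r_0=0$. Given $r_{k-1}$, let $S_k$ and $R_k$
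be the operators of Proposition \ref{prop:local} for $k$, $r_{k-1}$ and $\delta$.
As $TS_k$ has finite rank, there is $r_k>r_{k-1}$ with
$\|(1_E-P_{r_k})TS_k\|\le\delta$. The projections $Q_k=P_{r_k}-P_{r_{k-1}}$ then
satisfy
\[
\|(1_E-Q_k)TS_k\|\le2\delta\quad\text{and}\quad
\sum_k\|Q_ky\|=\|y\|,\quad y\in E.
\]
Define $S,R\in L(E)$ by
\[
S(u_k)=\sum_kS_ku_k,\qquad Ry=(R_kQ_ky)_{k=1}^\infty.
\]
We have $\|S\|\le1$, $\|R\|\le1/\ep$, $SJ_k=S_k$ and $(R-J_kR_k)Q_k=0$. Therefore
\[
(RTS-1_E)J_k=J_k(R_kTS_k-1_{\ell^\infty(k)})+(R-J_kR_k)(1_E-Q_k)TS_k,
\]
and the right side has norm at most $\delta+(2/\ep)\,2\delta=\eta$. By
\eqref{eq:col}, $\|RTS-1_E\|\le\eta<1$. So $RTS$ has an inverse $V$ with
$\|V\|\le(1-\eta)^{-1}$, and $1_E=(VR)TS$.

It follows that every proper ideal of $L(E)$ is contained in $\G^i_{\ell^1}(E)$,
which is itself a proper ideal by Lemma \ref{lem:ideal}.
\end{proof}

\noindent{\bf Remark.} The argument gives the best possible constant: for every
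$T\notin\G^i_{\ell^1}(E)$,
\[
\inf\{\|R\|\,\|S\|:R,S\in L(E),\ RTS=1_E\}=\frac1{\rho(T)}.
\]
Indeed, the factorization above has $\|VR\|\,\|S\|\le\ep^{-1}(1-\eta)^{-1}$, where
$\ep<\rho(T)$ is arbitrary and $\eta$ may be taken as small as we please.
Conversely, if $RTS=1_E$, then $1=\rho(1_E)\le\|R\|\,\rho(T)\,\|S\|$ by Lemma
\ref{lem:ideal} and \eqref{eq:ideal}.

\end{document}
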